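# On the exact geometry of topological defects in disordered solids

Claude

*Autonomous unpublished manuscript*

## Abstract

The low-frequency eigenmodes of three-dimensional glasses carry topological defects whose pair correlation has been reported to decay as $r^{-5/3}$, suggesting a universal fractal dimension $4/3$. Here we determine their geometry analytically for an elastic solid with short-range disorder of arbitrary finite contrast, keeping the plaquette definition used in simulations. We prove that, wherever the long-wavelength profile of an eigenmode is non-degenerate, its defects have dimension one, from a power of the logarithm of the system size up to a fraction of the wavelength. They trace three families of curves that cross at the hedgehog points of the mode. For Gaussian superpositions of modes we obtain the exact asymptotic defect density and pair correlations. Well below the wavelength these correlations are the sum of an $r^{-2}$ term, due to the lines, and an $r^{-1}$ term, due to their junctions, which can mimic an intermediate exponent. One combination of them is independent of the microscopic disorder, and we give its amplitudes in closed form for transverse waves.

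## Introduction

A wave field is organized around the points and lines at which its phase is undefined, and for scalar random waves the statistics of these singularities are known in detail [1]. They entered glass physics with the observation that the topological defects (TDs) of vibrational eigenvectors mark the places where a two-dimensional glass later yields [2], and they have since been detected in colloids [3]. In three dimensions, Bera, Zaccone and Baggioli studied point-like hedgehogs [4], while Wu, Barrat and Kob measured winding numbers on the plaquettes of a cubic mesh [5]. The latter authors found filaments of TDs, with a density proportional to $\omega^2$ and a pair correlation $g(r)\sim r^{-5/3}$ up to a length $\xi\propto1/\omega$. They inferred a fractal dimension $d_f=4/3$ and proposed that it is universal. Recent reviews treat this geometry as a numerical finding [6,7], and Ref. [6] leaves open whether lines or points give the better description.

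This picture has two difficulties. First, the structure factors of Ref. [5] decay as $q^{-1}$ for equal charges and $q^{-2}$ for opposite charges, rather than as $q^{-4/3}$. Second, if $g\approx(\xi/r)^{3-d_f}$ and the density is proportional to $\omega^2$, the number of neighbours of a TD within a fixed distance scales as $\omega^{d_f-1}$. For $d_f>1$ the filaments would then dissolve at low frequency. Random-wave theory does not settle the matter, because it assumes a smooth field. An eigenvector of a disordered solid has a non-affine part whose gradient remains comparable to that of the smooth part at all low frequencies, and the plaquettes probe exactly this microscopic scale.

In this work we solve the problem with the non-affine part included. We show that the dimension is one, compute the density and correlations of the TDs, and identify the hedgehogs as the junctions of the lines. The representation of defects by delta functions and Jacobians, and the $r^{-2}$ law for smooth lines, go back to Halperin and to Berry and Dennis [8,1]. Gaussian elastic waves were considered by Maksimov and Sadreev [9]. Our control of the disorder rests on large-scale regularity theory [10–12], whose periodic version has been applied to scalar nodal sets by Lin and Shen [13].

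## System

We consider a heterogeneous elastic solid, a standard continuum model of a glass [14], in a periodic cube of integer side $L$. Its modes obey

$$-\nabla\cdot(\mathsf C(x)\nabla e)=\omega^2e .\tag{1}$$

The elastic moduli lie between two positive constants whose ratio is arbitrary. The tensor $\mathsf C(x)$ is a fixed function, covariant under translations and rotations, of a Poisson point process within a fixed distance of $x$. At long wavelengths the solid is isotropic, with sound velocities $c_T$ and $c_L$ [15]. We write $\chi_F$ for the non-affine displacement of the infinite solid under a uniform displacement gradient $F$. It is the sublinear solution of $\nabla\cdot\mathsf C(F+\nabla\chi_F)=0$.

We study the phonon bands of the box, where Ref. [5] observes its power law. Fix a bounded window of positive values of $L\omega$ whose endpoints are not of the form $c_{T,L}|q|$ with $q\in2\pi\mathbb Z^3$. Let $V$ be the real space spanned by the plane waves of the effective medium in this window. A *vibration* is a combination $e$ of the eigenmodes in the window with unit mean square, for example a single eigenmode. Its *profile* $U(y)$ is the projection of $e(Ly)$ on $V$.

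"With high probability" refers to the disorder, as $L\to\infty$. Constants $c,C>0$ do not depend on $L$.

## Results

**Topological defects**

Following Ref. [5], we smooth the vibration, $u=w*e$, and sample it on a mesh of spacing one. The weight $w$ is bounded, compactly supported and of unit mass, for example a truncated Gaussian. Its width stays fixed as $L$ grows.

On a plaquette normal to axis 3, the values of $u^{(3)}=(u_1,u_2)$ at the four corners form a quadrilateral. The plaquette is a TD of charge $\alpha=\pm1$ if this quadrilateral winds $\alpha$ times around the origin. Ties are broken by an infinitesimal shift of the origin. Cyclic permutation of the axes defines three *families* $j=1,2,3$ of TDs.

For the profile we define, again with cyclic permutations,

$$Z_3=\{U_1=U_2=0\},\qquad J_3=\nabla U_1\times\nabla U_2,\qquad M_3=\partial_1U_1\,\partial_2U_2-\partial_2U_1\,\partial_1U_2 .$$

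Where $J_j\neq0$, the set $Z_j$ is a smooth curve with tangent $J_j$, and $M_j$ is the component of $J_j$ normal to the plaquettes. We regard $J_j$ and $M_j$ as functions of the matrix $F=\nabla U$.

**Structure of the defects in a single eigenmode**

Let $N(x,r)$ be the number of TDs within distance $r$ of a TD at $x$ and of the same family, and put $R_L=(\ln L)^5$.

**Theorem 1.** *Fix $\eta>0$. There is a $\delta>0$ such that, with high probability, the following holds for all vibrations and all $j$.*

*(a) At every TD $x$ of family $j$ we have $U^{(j)}(x/L)=o(1)$. Conversely, if $y\in Z_j$ and $|M_j(y)|\ge\eta$, there is a TD with the sign of $M_j(y)$ within $o(L)$ of $Ly$.*

*(b) At a TD with $|J_j(x/L)|\ge\eta$, we have $N(x,r)\le CR_L^2\,r$ for $R_L\le r\le\delta L$.*

*(c) At a TD with $|M_j(x/L)|\ge\eta$, we have $N(x,r)\ge cr$ for $CR_L\le r\le\delta L$, even if only TDs with the sign of $M_j$ are counted.*

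Thus $N(x,r)\propto r$ up to logarithms, which excludes $d_f=4/3$ at any strength of the disorder. No assumption on the statistics of the eigenmodes enters.

Some non-degeneracy is necessary, since a single standing plane wave vanishes on whole planes, but the condition is mild. By Sard's theorem, $J_j\ne0$ on all of $Z_j$ for every profile outside a closed null set of $V$. The proof of Theorem 1 also works for a rotated mesh. Sard's theorem applied to $U/|U|$ shows that, for *every* profile and almost every orientation, $J_j\neq0$ at all points of $Z_j$ where $U\neq0$.

Two features of the network follow. The net charge of a filament is the sign of $M_j$, which reverses where the curve turns back relative to the mesh planes. Positive and negative filaments are therefore arcs of the same curves. Moreover, two different families meet exactly where $U=0$, and then all three meet. The hedgehogs of the profile are thus the six-armed junctions of the lines.

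**Number and spatial correlations of the defects**

To obtain amplitudes we take $e=\sum_\kappa\xi_\kappa e_\kappa$, where the $e_\kappa$ are the exact eigenmodes in the window and the $\xi_\kappa$ are independent standard Gaussians. This is the thermal velocity field filtered to the window. Brackets $\langle\cdot\rangle$ denote the average over the $\xi_\kappa$. The profile becomes a stationary Gaussian field, which we normalize by $\langle U_iU_{i'}\rangle=\delta_{ii'}$. From now on we assume that the window contains a transverse wave whose wave vector is not along a box axis.

Apart from the sound velocities, the disorder enters through one geometrical quantity. Map the corners of a plaquette of family $j$ by

$$x\mapsto\big(Fx+w*\chi_F(x)\big)^{(j)} .$$

Let $m_{j\alpha}(F)$ be the disorder average of the area around which the resulting quadrilateral winds $\alpha$ times. This function is homogeneous of degree two, and we show in Methods that

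$$m_{j+}(F)-m_{j-}(F)=M_j(F),\qquad\text{hence}\qquad m_{j\alpha}\ge\max(\alpha M_j,0).\tag{2}$$

In a homogeneous solid the inequality is an equality. Any excess comes from plaquettes that the non-affine displacement folds over.

Let $n_\alpha$ be the mean density of TDs of charge $\alpha$. Let $g_{\alpha\beta}(r)$ be their pair correlation, normalized by the mean densities and including all three families.

**Theorem 2.** *As $L\to\infty$, in probability,*

$$L^2n_\pm\to\nu=\frac1{2\pi}\sum_j\langle m_{j\pm}(F)\rangle .\tag{3}$$

*There is an $s_0>0$ such that $\nu^2g_{\alpha\beta}(Ls)\to K_{\alpha\beta}(s)$, after averaging over any fixed closed bin in $0<s<s_0$. Here $K_{\alpha\beta}(s)$ is the average over the sphere $|y|=s$ of*

$$\sum_{j,l}\Big\langle\delta\big(U^{(j)}(0)\big)\,\delta\big(U^{(l)}(y)\big)\,m_{j\alpha}(\nabla U(0))\,m_{l\beta}(\nabla U(y))\Big\rangle .\tag{4}$$

**Theorem 3.** *As $s\to0$,*

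$$K_{\alpha\beta}(s)=\frac{A_{\alpha\beta}}{s^2}+\frac{B_{\alpha\beta}}{s}+o(1/s),\tag{5}$$

$$A_{\alpha\beta}=\frac1{4\pi^2}\sum_j\Big\langle\frac{m_{j\alpha}m_{j\beta}}{|J_j|}\Big\rangle,\qquad B_{\alpha\beta}=\frac1{2(2\pi)^{3/2}}\sum_{j\ne l}\Big\langle\frac{m_{j\alpha}m_{l\beta}}{|\nabla U_i|}\Big\rangle ,$$

*where $i$ is the index different from $j$ and $l$. The amplitudes $A_{++}$, $A_{--}$ and all $B_{\alpha\beta}$ are strictly positive.*

The first term counts pairs on one line. The second counts pairs on two lines that cross at a hedgehog. For equal charges, the exponent measured over a factor two in distance is

$$\log_2\frac{K_{\alpha\alpha}(s)}{K_{\alpha\alpha}(2s)}=2-\frac{B_{\alpha\alpha}}{A_{\alpha\alpha}}\frac{s}{\ln2}+o(s).$$

It tends to 2, and the junctions always lower it at small finite $s$.

For opposite charges, $A_{+-}$ is due entirely to folded plaquettes and vanishes in a homogeneous solid, which leaves $g_{+-}\sim r^{-1}$. The two terms of Eq. (5) have Fourier transforms proportional to $q^{-1}$ and $q^{-2}$. These are the powers reported for the structure factors in Ref. [5].

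**Universal amplitudes and the exponent −5/3**

The quantities $\nu$, $A$ and $B$ depend on the window only through the covariance of $F$. Take a window of small relative width that contains many wave vectors, and put $k=\omega/c_T$ and $\gamma=c_T/c_L$. Averaging over directions gives the limit

$$\frac{\langle F_{ia}F_{jb}\rangle}{(kL)^2}=P\,\delta_{ij}\delta_{ab}+Q\,(\delta_{ia}\delta_{jb}+\delta_{ib}\delta_{ja}),\qquad P=\frac{2f_T+f_L\gamma^2}{5},\quad Q=\frac{2f_L\gamma^2-f_T}{10},$$

where $f_L=1-f_T=\gamma^3/(2+\gamma^3)$ is the fraction of longitudinal modes. Since $m_{j\alpha}$ has degree two, Eq. (3) is then the $\omega^2$ law with its exact prefactor. Equation (2) gives the universal bound

$$n_++n_-\ \ge\ \frac{3}{2\pi}\,\frac{(P+Q)^2}{\sqrt{P(P+2Q)}}\;k^2 ,\tag{6}$$

with equality in a homogeneous solid. Inserting the sound velocities, particle density and mesh spacing of Ref. [5] gives about $7.7\times10^{-3}\,\omega^2$ TDs per particle.

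By Eq. (2), the charge-weighted correlation involves only the $M_j$, so the non-affine field drops out of it. Its first two terms are

$$n_\pm^2\,(g_{++}+g_{--}-2g_{+-})\simeq A_c\frac{k^2}{r^2}+B_c\frac{k^3}{r}.\tag{7}$$

For transverse waves ($f_L\to0$, compared with $f_L\approx0.04$ in Ref. [5]) we find

$$A_c=\frac{3\,[141\ln(1+\sqrt2)-55\sqrt2\,]}{640\sqrt2\,\pi^2}\approx0.0156,\qquad B_c=\frac{3(21\pi-72)}{320\sqrt5\,\pi^2}\approx-0.00256 .\tag{8}$$

The averages are evaluated in the Supplementary Information (SI).

We can now estimate where an exponent $-5/3$ should appear. The two terms of $g_{++}+g_{--}$ are proportional to $r^{-2}(1+\lambda kr)$, and this function has logarithmic slope $-5/3$ at $kr=1/(2\lambda)$. For transverse waves in a homogeneous solid the SI gives $0.248<\lambda<1.111$, so this happens at $0.45<kr<2.02$. That is the order of the length $\xi$ in Ref. [5]. This last step uses Eq. (5) beyond its controlled range. It shows that the junction term has the size needed to explain the reported slope, but it is not a derivation of the fitted value.

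## Discussion and Perspectives

In a stable disordered elastic solid, the TDs of low-frequency modes form a network of ordinary lines joined at hedgehogs. The disorder thickens the lines and changes their weights, but it leaves their dimension and their net charge unchanged. The line and point defects of Refs. [5,4] thus belong to one structure, whose pair correlation has two integer exponents.

Existing simulation data allow two tests. If correlations are computed within a single family, the $r^{-1}$ term is absent and the slope should move towards $-2$. In addition, Eqs. (7) and (8) contain no adjustable parameter.

The results have definite limits. Our model is uniformly stable and has no quasi-localized modes at these frequencies. We have not proved that individual eigenmodes avoid the null set of degenerate profiles. Theorems 2 and 3 concern Gaussian superpositions, and applying their amplitudes to averages over individual eigenmodes requires Berry's random-wave hypothesis [16]. Distances beyond the wavelength, where optical vortex lines resemble random walks [17], are not covered.

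Finally, we do not treat plastic flow, and nothing here conflicts with the measured short-range correlation between negative TDs and plastic events. However, the agreement of their fitted exponents [5] should not be read as a shared universal exponent, since for the TDs the asymptotic value is $-2$.

## Methods

**Input from homogenization theory.** If $F:\mathsf C:F\ge2\mu|\mathrm{sym}\,F|^2$, we add to this form the standard null Lagrangian $\mu[(\mathrm{tr}F)^2-\mathrm{tr}F^2]$. This leaves Eq. (1) unchanged and makes the form at least $\mu|F|^2$, so the theory of strongly elliptic systems applies.

We cover the box by a fixed number of balls of radius $L/16$. For each of them we extend the medium in the concentric ball of radius $L/4$ to an infinite medium with the same statistics, which defines $\chi$ locally. Let $\|\cdot\|_s$ be the root mean square over the ball of radius $s$ around $x$. We use three known results.

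(H1) The rescaled resolvent converges to that of the effective medium [15]. Hence, with high probability, the window contains $d=\dim V$ modes, and $e(L\,\cdot)-U\to0$ in mean square, uniformly over vibrations.

(H2) In three dimensions and for a finite range of dependence, $\chi$ and its flux corrector $\sigma$ can be normalized so that their $L^2$ norms on unit balls have Gaussian tails, uniformly in the position of the ball (Ref. [18], Corollary 2). By a union bound, with high probability these norms are at most $\ln(L+|x|)$ for all $x$.

(H3) Put $E(s)=\min_F\|\nabla v-F-\nabla\chi_F\|_s$. Suppose that $s^{-1}\|(\chi,\sigma)-\text{mean}\|_s$ lies below a fixed threshold for all $s\ge R_0$. Then $c|F|\le\|F+\nabla\chi_F\|_s\le C|F|$ for $s\ge R_0$. Moreover, every solution of $\nabla\cdot\mathsf C\nabla v=0$ in the ball of radius $s$ satisfies $E(s')\le C(s'/s)^{3/4}E(s)$ for $R_0\le s'\le s$ (Ref. [12], Theorem 1).

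By (H2), the hypothesis of (H3) holds with high probability around every point of the box, with $R_0=(\ln L)^2$.

**Local form of a vibration.** Put $v=Le$ and $f=-\nabla\cdot\mathsf C\nabla v$. The energy identity bounds the mean square of $\nabla v$ by a constant. Sobolev's inequality, applied to each eigenmode, bounds the $L^6$ mean of $f$ by $C/L$. Hölder's inequality then gives $s\|f\|_s\le C(s/L)^{1/2}$.

In the ball of radius $s$, subtract from $v$ the solution with source $f$ and zero boundary values. The gradient of that solution has norm at most $Cs\|f\|_s$, and (H3) applies to the remainder. Therefore

$$E(\theta s)\le C\theta^{3/4}E(s)+C\theta^{-3/2}(s/L)^{1/2}.$$

Choose $\theta$ with $C\theta^{3/4}\le\theta^{1/2}/2$ and iterate from $s=L/16$. This yields $E(s)\le C(s/L)^{1/2}$ for $s\ge R_0$. By the lower bound in (H3) and a geometric sum, the minimizers obey $|F_{s'}-F_s|\le C(s/L)^{1/2}$ for $s'\le s$.

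To identify the minimizers, average $\nabla v$ against a smooth bump of radius $s=\epsilon L$ and integrate by parts. By (H1) the result is $\nabla U(x/L)+O(\epsilon)+o(1)$. By (H2) it is also $F_s+O(\epsilon^{1/2})+o(1)$. Since $\epsilon$ is arbitrary,

$$\|\nabla v-F-\nabla\chi_F\|_s\le C(s/L)^{1/2}+o(1),\qquad F=\nabla U(x/L),\quad R_0\le s\le L/16,\tag{9}$$

uniformly in $x$ and in the vibration.

Let $r=|x'-x|\le L/32$ and $h(z)=v(z)-Fz-\chi_F(z)$. Apply Poincaré's inequality to $h$ on dyadic balls around $x$ and $x'$, with radii from $R_0$ to $\max(2r,R_0)$. By Eq. (9), the averages of $h$ over the two balls of radius $R_0$ differ by at most $[C(r/L)^{1/2}+o(1)]r+CR_0$. Each differs from the corresponding value of $w*h$ by at most $CR_0^{5/2}=CR_L$. With (H2) we obtain

$$\big|L[u(x')-u(x)]-F(x'-x)\big|\le\big[C(r/L)^{1/2}+o(1)\big]r+CR_L .\tag{10}$$

This equicontinuity upgrades (H1) to the uniform convergence $u(x)-U(x/L)\to0$.

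Finally, let $b$ join two corners of a plaquette. The difference $w*h(x+b)-w*h(x)$ is bounded by the $L^2$ norm of $\nabla h$ near $x$. Taking $s=R_0$ in Eq. (9) and averaging over the mesh gives

$$L[u(x+b)-u(x)]=Fb+w*\chi_F(x+b)-w*\chi_F(x)+\text{error},\tag{11}$$

with an error that vanishes in mean square over the mesh points.

**Counting the TDs of one mode (proof of Theorem 1).** At a TD the origin lies in the convex hull of the four corner values. Equation (10) then gives $L|u^{(j)}(x)|\le CR_L$, and uniform convergence gives the first part of (a).

For (b), let $x',x''$ be TDs of family $j$ within $\delta L$ of $x$. By Eq. (10),

$$|F^{(j)}(x''-x')|\le(C\delta^{1/2}+o(1))|x''-x'|+CR_L .$$

The $2\times3$ matrix $F^{(j)}$ has its kernel along $J_j$, and both its singular values are at least $c\eta$. For small $\delta$, the part of $x''-x'$ perpendicular to $J_j$ is therefore at most $\frac12|x''-x'|+CR_L$. Hence the TDs in a slab of thickness $R_L$ perpendicular to $J_j$ form a set of diameter at most $CR_L$, which contains at most $CR_L^3$ plaquettes. A ball of radius $r$ meets at most $Cr/R_L$ slabs, proving (b).

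For (c), consider a mesh plane of family $j$ at height $\tau$ from $x$, with $|\tau|\le cr$. In it take a mesh square of side about $r/2$, centred at $x+\tau J_j/M_j$ up to rounding. For small $c$ the square lies within distance $r$ of $x$. On its boundary, $F^{(j)}(x'-x)$ has modulus at least $c\eta r$ and winding number $\operatorname{sgn}M_j$.

By Eq. (10), $Lu^{(j)}(x')$ differs from this vector by at most $(C\delta^{1/2}+o(1))r+CR_L$. This is less than $c\eta r$ if $\delta$ is small and $r\ge CR_L$, so the two boundary polygons have the same winding number. Winding numbers add over plaquettes, so the square contains a TD of that sign. There are at least $cr$ such planes, proving (c).

The second part of (a) follows from the same argument on a square of side $\epsilon L$ around $Ly$, using uniform convergence and letting $\epsilon\to0$ slowly.

**Areas of deformed plaquettes.** Let $S_\alpha$ be the area around which a quadrilateral winds $\alpha$ times. Moving the vertices changes the winding number only in the region swept by the edges. Hence

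$$|m_{j\alpha}(F)-m_{j\alpha}(F')|\le C(|F|+|F'|)\,|F-F'| .$$

The difference $S_+-S_-$ is the signed area. Summed over an $\ell\times\ell$ mesh square, it equals the signed area enclosed by the image of the boundary. By (H2), $w*\chi_F$ has uniformly bounded second moments, so the mean of this area is $\ell^2M_j+O(\ell)$. Dividing by $\ell^2$ proves Eq. (2).

**Probability of a pair of TDs (proof of Theorem 2).** An orthogonal change of the $\xi_\kappa$ lets us assume that the profiles of the basis vibrations converge to a fixed orthonormal basis of $V$. Take two plaquettes, $a=1,2$, at a separation $Ly$ in the chosen bin. Write $T_a\xi$ for the two relevant components of $u$ at one corner. Write $D_a\xi$ for $L$ times the differences between the other corners and this one.

The matrix $T=(T_1,T_2)$ converges uniformly to the evaluation of $U$ at the two points. It has rank four for $0<|y|<s_0$, because $(U,\partial_nU)$ is non-degenerate for every direction $n$ (SI, Sec. I).

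A TD on plaquette $a$ requires $|T_a\xi|\le|D_a||\xi|/L$. Summing the Gaussian weight of these constraints over shells $p-1\le|\xi|<p$ gives

$$L^4\Pr(\text{both are TDs})\le C|D_1|^2|D_2|^2\sum_{p\ge1}p^{d}e^{-(p-1)^2/2}\le C|D_1|^2|D_2|^2 .\tag{12}$$

Next use as variables $t_a=LT_a\xi$ and the projection $\xi'$ of $\xi$ on $\ker T$. The Jacobian supplies a factor $L^{-4}$. For bounded $D_a$, the event forces $|t_a|\le C|\xi'|$, so $\xi=\xi'+O(|\xi'|/L)$. The variable $t_a$ translates the quadrilateral $D_a\xi$, and the translations that produce charge $\alpha$ have area $S_\alpha$. Dominated convergence gives

$$L^4\Pr(\text{charges }\alpha,\beta)=\big\langle\delta(T_1\xi)\,\delta(T_2\xi)\,S_\alpha(D_1\xi)\,S_\beta(D_2\xi)\big\rangle+o(1).\tag{13}$$

By compactness this is uniform for bounded $D_a$.

We now sum over pairs of plaquettes. By Eq. (11) and the ergodic theorem, $|D_a|^2$ is uniformly integrable over the mesh. Equation (12) therefore allows us to discard plaquettes with large $|D_a|$. In Eq. (13) we may then replace $D_a$ by the main term of Eq. (11).

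Divide the box into cubes of side $\epsilon L$, and freeze $T$ and $\nabla U$ in each. For fixed $\xi$, the sum over the plaquettes of two cubes factorizes, and the ergodic theorem replaces each $S_\alpha$ by $m_{j\alpha}(\nabla U)$. Letting $\epsilon\to0$ gives Eq. (4).

The same argument for one plaquette gives Eq. (3), since $U(0)$ and $F$ are independent. The result is the same for both charges because the Jacobian $M_j$ has zero mean on the torus.

**Short-distance expansion (proof of Theorem 3).** Place the two points at $\pm sn/2$ with $|n|=1$, and put $F=\nabla U(0)$ and $G=\partial_n\nabla U(0)$. The even and odd parts of $U$ are independent, so $(U(0),G)$ is independent of $F$.

For $j=l$, replace the two field values by their half sum and their difference quotient. The Jacobian is $s^{-2}$, and the new variables equal $U^{(j)}(0)$ and $F^{(j)}n$ up to $O(s^2)$. As they are non-degenerate, the term in Eq. (4) equals

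$$s^{-2}\Big\langle\delta(U^{(j)})\,\delta(F^{(j)}n)\,m_{j\alpha}(F-\tfrac s2G)\,m_{j\beta}(F+\tfrac s2G)\Big\rangle+O(1).$$

The integral over directions uses

$$\int dn\,\delta(F^{(j)}n)=2/|J_j| .\tag{14}$$

In particular, the resulting weight of $F$ is absolutely continuous on the linear space in which $F$ and $G$ take their values. There the locally Lipschitz functions $m_{j\alpha}$ are differentiable almost everywhere. By dominated convergence, the correction of first order in $s$ is linear in $G$. It averages to zero, because $G$ remains centred and independent of $F$ under the conditioning. These terms therefore give $A_{\alpha\beta}/s^2+o(1/s)$.

For $j\ne l$, the two families share only the component $U_i$. The four constraints become $U(0)=0$ and $n\cdot\nabla U_i=0$ up to $O(s)$, with Jacobian $s^{-1}$. Since $\int dn\,\delta(n\cdot\nabla U_i)=2\pi/|\nabla U_i|$, these terms give $B_{\alpha\beta}/s+o(1/s)$.

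Positivity follows from Eq. (2), because $(M_j,M_l)$ takes each combination of signs on an open set of traceless matrices.

## Supplementary Information

**I. Non-degeneracy of the gradient**

The support of $F$ is spanned by the matrices $p\otimes q$, where $p$ and $q$ are the polarization and wave vector of a wave in $V$. It is invariant under the cubic group. Under this group, matrices split into four inequivalent irreducible parts: trace, traceless diagonal, symmetric off-diagonal and antisymmetric.

Take a transverse wave with $q_1q_2\neq0$. The polarization $(q_2,-q_1,0)$ gives nonzero traceless diagonal and antisymmetric parts. The polarization $(0,q_3,-q_2)$ gives a nonzero symmetric off-diagonal part. The support therefore contains all traceless matrices. Consequently $F^{(j)}$ and $Fn$ are non-degenerate Gaussians, and both are independent of $U(0)$.

It also follows that $1/|J_j|$ and $1/|\nabla U_i|$ have moments of every order below two. Thus $\nu$, $A$ and $B$ are finite and continuous in the covariance of $F$, which justifies taking the isotropic limit.

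**II. Density in the isotropic limit**

In units $kL=1$, write $M_3=p_1^2+p_2^2-p_3^2-p_4^2$, where

$$2p_1=F_{11}+F_{22},\quad 2p_2=F_{21}-F_{12},\quad 2p_3=F_{11}-F_{22},\quad 2p_4=F_{12}+F_{21}.$$

These variables are independent, with variances $(P+3Q)/2$, $(P-Q)/2$, $(P+Q)/2$ and $(P+Q)/2$. Since $p_3^2+p_4^2$ is exponential with mean $P+Q$,

$$\langle\max(-M_3,0)\rangle=(P+Q)\,\big\langle e^{-(p_1^2+p_2^2)/(P+Q)}\big\rangle=\frac{(P+Q)^2}{2\sqrt{P(P+2Q)}} .$$

The positive part has the same mean. Summing over two charges and three families gives Eq. (6).

**III. Amplitudes for transverse waves**

We multiply $F$ by $\sqrt{10}$, so that $P=4$ and $Q=-1$.

*Line term.* By Eq. (14), $\langle M_3^2/|J_3|\rangle=\frac12\int dn\,\langle\delta(F^{(3)}n)M_3^2\rangle$. By symmetry take $n=(\sin\theta,0,\cos\theta)$, and put $t=\cos\theta$, $a=(\cos\theta,0,-\sin\theta)$ and $b=(0,1,0)$. The density of $F^{(3)}n$ at zero is $[2\pi\sqrt{8(1+t^2)}]^{-1}$.

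Given $F^{(3)}n=0$, we have $M_3=t\,(\partial_aU_1\,\partial_bU_2-\partial_bU_1\,\partial_aU_2)$. The pairs $(\partial_aU_1,\partial_bU_2)$ and $(\partial_bU_1,\partial_aU_2)$ are then independent, with covariance matrices

$$\frac1{1+t^2}\begin{pmatrix}4&-2t\\-2t&(3+5t^2)/2\end{pmatrix},\qquad\begin{pmatrix}(15+t^2)/4&-t\\-t&4\end{pmatrix}.$$

Wick's theorem gives

$$\Big\langle\frac{M_3^2}{|J_3|}\Big\rangle=\int_0^1\frac{t^2\,dt}{\sqrt{8(1+t^2)}}\Big[11+3t^2+\frac{22}{1+t^2}-\frac{12}{(1+t^2)^2}\Big]=\frac{141\ln(1+\sqrt2)-55\sqrt2}{16\sqrt2}.$$

Multiplication by $3/(40\pi^2)$ gives $A_c$.

*Junction term.* Given $\nabla U_1=(X,Y,Z)$, Gaussian regression yields

$$M_3=-\tfrac12X^2+\tfrac14Y^2+X\zeta_1-Y\zeta_2,\qquad M_2=-\tfrac12X^2+\tfrac14Z^2-X\zeta_1-Z\zeta_3 .$$

Here $\zeta_1,\zeta_2,\zeta_3$ are independent centred Gaussians with variances $3/2$, $15/4$ and $15/4$. Write $(X/\sqrt2,Y/2,Z/2)$ in spherical coordinates, with radius $\rho$ and polar cosine $t$ about the first axis. Then

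$$|\nabla U_1|=\rho\sqrt{4-2t^2},\qquad\langle\rho\rangle=2\sqrt{2/\pi},\qquad\langle\rho^3\rangle=8\sqrt{2/\pi}.$$

The integrals of $1$, $t^2$ and $t^4$ against $(2-t^2)^{-1/2}$ on $[0,1]$ are $\pi/4$, $\pi/4-1/2$ and $3\pi/8-1$. Therefore

$$I=\Big\langle\frac{M_2M_3}{|\nabla U_1|}\Big\rangle=\frac1{\sqrt\pi}\int_0^1\frac{17t^4-16t^2+1}{\sqrt{2-t^2}}\,dt=\frac{21\pi/8-9}{\sqrt\pi},$$

and $B_c=3(20\pi)^{-3/2}I$, which is the value in Eq. (8).

*Bounds on $\lambda$.* Put $W=\langle|M_2M_3|/|\nabla U_1|\rangle$. In a homogeneous solid, Theorem 3 gives

$$\lambda=\frac{3\,(20\pi)^{-3/2}\,(W+I)}{2A_c}.$$

By the Cauchy–Schwarz inequality and symmetry,

$$W\le\Big\langle\frac{M_3^2}{|\nabla U_1|}\Big\rangle=\frac1{\sqrt\pi}\int_0^1\frac{19t^4-23t^2+18}{\sqrt{2-t^2}}\,dt=\frac{47\pi/8-15/2}{\sqrt\pi}.$$

For a lower bound, average first over $\zeta_2$ and $\zeta_3$. The mean modulus of a Gaussian is at least $\sqrt{2/\pi}$ times its standard deviation, so

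$$W\ge\frac{15}{2\pi}\Big\langle\frac{|YZ|}{|\nabla U_1|}\Big\rangle=\frac{30}{\pi^{5/2}} .$$

These two bounds give $0.248<\lambda<1.111$.
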